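\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\inj}{\operatorname{inj}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\dgn}{\operatorname{dgn}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\cB}{\mathcal B}

\title{\bfseries Tur\'an-goodness at the threshold $r=v(H)$}
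\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph $H$ $K_{r+1}$-Tur\'an-good if, for all large $n$, no $n$-vertex $K_{r+1}$-free graph has more copies of $H$ than the Tur\'an graph $T_r(n)$. Lidick\'y and Murphy conjectured that this holds whenever $r\ge v(H)+1$. Zhao, Kang and Wang proved it for $r\ge Cv(H)$, with an unspecified constant $C$. We obtain four results at or near the conjectured threshold.
\begin{enumerate}
\item The conjecture holds for chordal graphs, and in particular for trees. Here $r\ge\Delta(H)+1$ is enough.
\item For every $H$ and every $r\ge v(H)$, the Tur\'an graph is optimal among $r$-partite graphs, and asymptotically optimal among graphs of fractional chromatic number at most $r$. This implies the shameful conjecture of Bartels and Welsh, first proved by Dong.
\item Every $H$ is $K_{r+1}$-Tur\'an-good for $r\ge v(H)+2k+2$, where $k$ is the degeneracy of the complement of $H$. Thus the conjecture holds asymptotically for all graphs of edge density $1-o(1)$.
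\item The conjecture holds for cographs and for complements of chordal graphs.
\end{enumerate}
It follows that the largest monotonicity threshold of a chordal graph on at most $h$ vertices is $h-O(\sqrt h)$. This answers a question of Wang, Kang and Zhao within a class that contains their examples. The conjecture for arbitrary $H$ is not settled here.
\end{abstract}

\section{Introduction}

We consider finite simple graphs. We write $v(G)$, $e(G)$, $\delta(G)$ and $\Delta(G)$ for the order, size, minimum degree and maximum degree of $G$, and $\omega(G)$, $\chi_f(G)$ and $\chi(G)$ for its clique number, fractional chromatic number and chromatic number. Recall that $\omega(G)\le\chi_f(G)\le\chi(G)$. The neighborhood and degree of a vertex $x$ are $N(x)$ and $d(x)$, and $\overline G$ is the complement of $G$. The \emph{degeneracy} $\dgn(G)$ is the largest minimum degree of a subgraph of $G$. A graph is \emph{chordal} if it has no induced cycle of length at least four, and it is a \emph{cograph} if it has no induced path on four vertices.

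Let $N(H,G)$ count the subgraphs of $G$ isomorphic to $H$. The \emph{generalized Tur\'an number} $\ex(n,H,F)$ is the largest value of $N(H,G)$ over all $F$-free graphs $G$ on $n$ vertices. Its systematic study began with Alon and Shikhelman \cite{AS} and is surveyed in \cite{GPsurvey}.

Let $T_r(n)$ be the balanced complete $r$-partite graph on $n$ vertices. In the terminology of Gerbner and Palmer \cite{GP}, $H$ is \emph{$K_{r+1}$-Tur\'an-good} if $T_r(n)$ attains $\ex(n,H,K_{r+1})$ for all large $n$. We add the word \emph{strictly} if no other graph attains it. The graph $H$ is \emph{weakly} $K_{r+1}$-Tur\'an-good if, for all large $n$, some complete $r$-partite graph attains it \cite{GerbnerWeak}. Finally, $H$ is \emph{$K_{r+1}$-Tur\'an-stable} if every $n$-vertex $K_{r+1}$-free graph with $\ex(n,H,K_{r+1})-o(n^{v(H)})$ copies of $H$ can be turned into $T_r(n)$ by changing $o(n^2)$ adjacencies.

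The central problem about these notions is to decide how large $r$ must be. We state the following conjecture in the form given in \cite{MNNRW}.

\begin{conjecture}[Lidick\'y and Murphy \cite{LM}]
\label{conj:LM}
Every graph $H$ is $K_{r+1}$-Tur\'an-good for all $r\ge v(H)+1$.
\end{conjecture}

The conjecture is known for particular graphs, such as cliques \cite{Zykov}, paths \cite{GerbnerPaths}, $C_4$ \cite{GPS} and $C_5$ \cite{LM}. For general $H$, Morrison, Nir, Norin, Rz\k{a}\.zewski and Wesolek \cite{MNNRW} showed that $r\ge300v(H)^9$ suffices. Wang, Kang and Zhao \cite{WKZ} lowered this to $168e(H)$, and Yang \cite{Yang} gave a cubic bound in $v(H)$. The correct order of magnitude was found recently.

\begin{theorem}[Zhao, Kang and Wang \cite{ZKW}]
\label{thm:ZKW}
For some absolute constant $C$, every graph $H$ with an edge is strictly $K_{r+1}$-Tur\'an-good for all $r\ge Cv(H)$.
\end{theorem}

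Wang, Kang and Zhao \cite{WKZ} also showed that Tur\'an-goodness can be lost when $r$ increases. They defined $\lambda(H)$ as the least $R\ge2$ such that, for all $r\ge R$, being $K_r$-Tur\'an-good forces $H$ to be $K_{r+1}$-Tur\'an-good. Let $\lambda_{\max}(h)$ be the maximum of $\lambda(H)$ over graphs with at most $h$ vertices. Using split graphs, they proved $\lambda_{\max}(h)\ge h-2\sqrt h-O(1)$, and they asked the following.

\begin{problem}[Wang, Kang and Zhao \cite{WKZ}]
\label{prob:lambda}
Does $\lambda_{\max}(h)/h$ tend to $1$?
\end{problem}

Both questions concern the leading constant. The proofs in \cite{MNNRW,WKZ,ZKW} transform an extremal graph into $T_r(n)$ step by step, and they need $r$ to be large enough to absorb the error in each step. We use instead inequalities that are exact for the Tur\'an graph. These do not settle either question in full, but they reach the conjectured threshold in several general settings.

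Our first result proves Conjecture \ref{conj:LM} for chordal graphs, with the number of vertices replaced by the maximum degree.

\begin{theorem}
\label{thm:chordal}
Let $H$ be a chordal graph with at least one edge, and let $r\ge\Delta(H)+1$. Then $H$ is strictly $K_{r+1}$-Tur\'an-good and $K_{r+1}$-Tur\'an-stable.
\end{theorem}

For a tree on $h$ vertices, the results above need $r\ge168(h-1)$ or $r\ge Ch$. The bound in Theorem \ref{thm:chordal} cannot be lowered, because $T_\Delta(n)$ has no copy of $K_{\Delta+1}$. It is nearly sharp even for trees. By the work of Bollob\'as and Nikiforov \cite{BN} on degree powers, $T_r(n)$ is asymptotically optimal for the star $K_{1,\Delta}$ when $r>\Delta$, but an unbalanced complete $r$-partite graph beats it when $\Delta\ge r+\lceil\sqrt{2r}\,\rceil$.

Our next two results apply to every $H$. Let $\hom(H,G)$ be the number of homomorphisms from $H$ to $G$, and let $p_r(H)$ be the proportion of maps $V(H)\to\{1,\ldots,r\}$ that are proper colorings.

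\begin{theorem}
\label{thm:fractional}
Let $H$ be a graph with at least one edge, and let $r\ge v(H)$. Every graph $G$ with $\chi_f(G)\le r$ satisfies
\[
\hom(H,G)\le p_r(H)\,v(G)^{v(H)}.
\]
Moreover, for all large $n$, the graph $T_r(n)$ has more copies of $H$ than any other $r$-partite graph on $n$ vertices. In particular, if $H$ is weakly $K_{r+1}$-Tur\'an-good, then it is $K_{r+1}$-Tur\'an-good.
\end{theorem}

Taking $G=K_{r-1}$ gives $p_{r-1}(H)\le p_r(H)$ for $r\ge v(H)$. The case $r=v(H)$ is the shameful conjecture of Bartels and Welsh \cite{BW}, proved by Dong \cite{Dong}; we do not use Dong's theorem. Taking $G$ complete $r$-partite shows that, if $r\ge v(H)$ and the vertices of $H$ are colored independently from one distribution on $r$ colors, then the uniform distribution is the most likely to give a proper coloring. Fadnavis \cite{Fadnavis1,Fadnavis2} proved this for stars, for claw-free graphs, and for $r$ large in terms of $\Delta(H)$.

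\begin{theorem}
\label{thm:dense}
Let $H$ be a graph with at least one edge, and let
\[
r\ge v(H)+2\dgn(\overline H)+2.
\]
Then $H$ is strictly $K_{r+1}$-Tur\'an-good and $K_{r+1}$-Tur\'an-stable.
\end{theorem}

Since $\dgn(\overline H)^2\le 2e(\overline H)$, the condition reads $r\ge(1+o(1))v(H)$ for graphs of edge density $1-o(1)$. Conjecture \ref{conj:LM} is tight up to an additive constant in this range, as we show in Section \ref{sec:remarks}.

Our last result proves the conjecture for two further classes. Cographs include all complete multipartite graphs, and they are closed under disjoint unions and joins.

\begin{theorem}
\label{thm:cograph}
Let $H$ be a cograph or the complement of a chordal graph. If $H$ has at least one edge and $r\ge v(H)$, then $H$ is strictly $K_{r+1}$-Tur\'an-good and $K_{r+1}$-Tur\'an-stable.
\end{theorem}

Stars show that the bound on $r$ in Theorems \ref{thm:fractional} and \ref{thm:cograph} is sharp up to $O(\sqrt{v(H)})$. Split graphs are chordal, so Theorem \ref{thm:chordal} and the examples of \cite{WKZ} answer Problem \ref{prob:lambda} for chordal graphs.

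\begin{corollary}
For large $h$, the maximum of $\lambda(H)$ over chordal graphs with at most $h$ vertices lies between $h-2\sqrt h-O(1)$ and $h$.
\end{corollary}

Section \ref{sec:chordal} sets up the tools shared by all the proofs and then proves Theorem \ref{thm:chordal}. Theorems \ref{thm:fractional}, \ref{thm:dense} and \ref{thm:cograph} are proved in Sections \ref{sec:fractional}, \ref{sec:dense} and \ref{sec:cograph}. Section \ref{sec:remarks} discusses what remains open.

\section{Proof of Theorem \ref{thm:chordal}}
\label{sec:chordal}

Throughout, $h:=v(H)$. We write $\Col_r(H)$ for the set of proper colorings of $H$ with colors $1,\ldots,r$, and $\inj(H,G)$ for the number of injective homomorphisms from $H$ to $G$. The latter is a fixed multiple of $N(H,G)$.

\subsection{Weighted graphs}

A \emph{weighted graph} is a graph $G$ with positive vertex weights $w(x)$ of sum $1$. Let $t(H,G)$ be the probability of obtaining a homomorphism when the vertices of $H$ are mapped independently according to $w$. Induced subgraphs of $G$ carry the rescaled weights. For an $n$-vertex graph with uniform weights,
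\[
\inj(H,G)=t(H,G)n^h+O(n^{h-1}),
\qquad
\inj(H,T_r(n))=p_r(H)n^h+O(n^{h-1}).
\]
For $x\in V(G)$, put $a(x):=w(V(G)\setminus N(x))$, and let $b(x)$ be the largest weight of an independent set containing $x$. Thus $w(x)\le b(x)\le a(x)$.

The first inequality below is, in the complement, a weighted form of a bound conjectured by Bertram and Hor\'ak \cite{BH} and proved by Abiad, Kumar and Pragada \cite{AKP}. We include a proof. It combines the argument of Motzkin and Straus \cite{MS} with the idea behind the fractional versions of Reed's conjecture due to Reed and McDiarmid (see \cite{MR,EK}).

\begin{lemma}
\label{lem:local}
Every weighted graph $G$ satisfies
\[
\sum_x\frac{2w(x)}{a(x)+b(x)}\le\omega(G)
\qquad\text{and}\qquad
\sum_x\frac{w(x)}{b(x)}\le\chi_f(G).
\]
\end{lemma}

\begin{proof}
Define a symmetric matrix $M$ by $M_{xy}=0$ if $xy\in E(G)$, by $M_{xy}=1/2$ for distinct nonadjacent $x,y$, and by $M_{xx}=1/2+b(x)/(2w(x))$. Let $z$ minimize $z^{\mathsf T}Mz$ over probability vectors, let $\mu$ be the minimum, and let $S$ be the support of $z$. Then $(Mz)_x=\mu$ for all $x\in S$.

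Choose a maximum clique $Q$ of $G[S]$ with probability proportional to $\prod_{y\in Q}w(y)$, and put $\gamma_y:=\Prb(y\in Q)$. Fix $x\in S$. We always have $|Q\setminus N(x)|\ge1$. If equality holds, then $Q$ consists of a clique $K\subseteq N(x)$ of size $|Q|-1$ and one common neighbor of $K$. The common neighbors of $K$ in $S$ form an independent set containing $x$, so their total weight is at most $b(x)$. Summing over $K$ gives
\[
\Prb\bigl(|Q\setminus N(x)|=1\bigr)\le\frac{b(x)}{w(x)}\gamma_x .
\]
Hence $(M\gamma)_x=\frac12\E|Q\setminus N(x)|+\frac{b(x)}{2w(x)}\gamma_x\ge1$. Therefore $\mu|Q|=\gamma^{\mathsf T}Mz\ge1$, and so $\mu\ge1/\omega(G)$.

Now put $f:=2/(a+b)$, $z'_x:=w(x)f(x)$ and $\Sigma:=\sum_xz'_x$. Since $2f(x)f(y)\le f(x)^2+f(y)^2$,
\[
\frac{\Sigma^2}{\omega(G)}\le (z')^{\mathsf T}Mz'\le\sum_xw(x)f(x)^2\,\frac{a(x)+b(x)}2=\Sigma .
\]
This proves the first inequality.

For the second, take an optimal fractional coloring. This is a family of weights $y_I\ge0$ on the nonempty independent sets, of total $\chi_f(G)$, with $\sum_{I\ni x}y_I\ge1$ for every $x$. Then
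\[
\sum_x\frac{w(x)}{b(x)}\le\sum_Iy_I\sum_{x\in I}\frac{w(x)}{w(I)}=\chi_f(G).\qedhere
\]
\end{proof}

Applying the first inequality to $G[L]$ and using $b\le a$, we recover the Caro--Wei bound \cite{Caro,Wei}:
\begin{equation}
\label{eq:CW}
\sum_{x\in L}\frac{w(x)}{w(L\setminus N(x))}\le\omega(G[L])
\qquad(L\subseteq V(G)).
\end{equation}
We shall also use the elementary inequalities
\begin{equation}
\label{eq:elementary}
\exp(\nu(1-z))\le1-\nu+\nu\exp(1-z)\le1-\nu+\frac\nu z
\qquad(0\le\nu\le1,\ z>0).
\end{equation}

\subsection{From densities to strictness and stability}

In this subsection $H$ has at least one edge and $r\ge\chi(H)$. Put
\[
\Phi(x_1,\ldots,x_r):=\sum_{c\in\Col_r(H)}\ \prod_{v\in V(H)}x_{c(v)}.
\]
We consider three properties of the pair $(H,r)$.
\begin{enumerate}
\item[(A)] Every $K_{r+1}$-free weighted graph $G$ satisfies $t(H,G)\le p_r(H)$.
\item[(B)] If $G_1,G_2,\ldots$ are $K_{r+1}$-free weighted graphs with $t(H,G_n)\to p_r(H)$, then $\liminf t(K_2,G_n)\ge1-1/r$.
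\item[(C)] There is $\varepsilon>0$ such that $\Phi(x)\le p_r(H)-\varepsilon\sum_i(x_i-1/r)^2$ for every probability vector $x$.
\end{enumerate}

The next lemma follows the usual stability method; compare \cite{GerbnerStability}, and \cite{MNNRW} for the cloning step. It relies on two classical theorems. The Erd\H os--Simonovits stability theorem \cite{Simonovits} says that an $n$-vertex $K_{r+1}$-free graph with $(1-1/r-o(1))n^2/2$ edges differs from a copy of $T_r(n)$ in $o(n^2)$ pairs. The Andr\'asfai--Erd\H os--S\'os theorem \cite{AES} says that an $n$-vertex $K_{r+1}$-free graph of minimum degree greater than $\frac{3r-4}{3r-1}n$ is $r$-partite.

\begin{lemma}
\label{lem:transfer}
If \textup{(C)} holds, then for large $n$ the graph $T_r(n)$ is the unique $n$-vertex $r$-partite graph with the most copies of $H$. If \textup{(A)}, \textup{(B)} and \textup{(C)} hold, then $H$ is strictly $K_{r+1}$-Tur\'an-good and $K_{r+1}$-Tur\'an-stable.
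\end{lemma}

\begin{proof}
Let $G$ maximize $\inj(H,G)$ among $n$-vertex $r$-partite graphs. Let $a_1,\ldots,a_r$ be its part sizes, and let $K\supseteq G$ be the complete $r$-partite graph on the same parts. The number $\inj(H,K)$ is a symmetric polynomial of degree $h$ in $a_1,\ldots,a_r$, whose top homogeneous part is $\Phi$. By (C), $a_i=n/r+o(n)$ for all $i$. Every edge of $K$ then lies in a copy of $H$ in $K$, so $G=K$.

By symmetry there are polynomials $F$ and $F_0$ with
\[
\inj(H,K)=F(a_1+a_2,a_1a_2,a_3,\ldots,a_r),
\qquad
\Phi(x)=F_0(x_1+x_2,x_1x_2,x_3,\ldots,x_r).
\]
Applying (C) at $(1/r+\tau,1/r-\tau,1/r,\ldots,1/r)$ and letting $\tau\to0$ shows that the derivative of $F_0$ in its second variable is at least $2\varepsilon$ at $(2/r,1/r^2,1/r,\ldots,1/r)$. So the corresponding derivative of $F$ is at least $(2\varepsilon-o(1))n^{h-2}$ in the relevant range. If $a_1\ge a_2+2$, then moving a vertex from the first part to the second increases $a_1a_2$, and hence increases $\inj(H,K)$. The same applies to any two parts, so $G\cong T_r(n)$.

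Now assume all three properties. Stability follows from (A), (B) and the Erd\H os--Simonovits theorem. Let $G$ be an extremal $K_{r+1}$-free graph, and let $V_1,\ldots,V_r$ be the parts of a copy of $T_r(n)$ that differs from $G$ in $o(n^2)$ pairs. Let $I(v)$ count the injective homomorphisms $H\to G$ whose image contains $v$. Replacing $v$ by a nonadjacent twin of $v'$ creates no $K_{r+1}$ and increases $\inj(H,G)$ by at least $I(v')-I(v)-O(n^{h-2})$. Choosing $v'$ with $I(v')$ maximal, we get
\begin{equation}
\label{eq:clone}
I(v)\ge(hp_r(H)-o(1))n^{h-1}\qquad\text{for every }v.
\end{equation}

Let $v$ have minimum degree, and put $x_i:=|N(v)\cap V_i|/|V_i|$. Then $I(v)=(R(x)+o(1))n^{h-1}$, where
\[
R(x):=r^{1-h}\sum_{u\in V(H)}\ \sum_{c\in\Col_r(H-u)}\ \prod_{u'\in N_H(u)}x_{c(u')}.
\]
Since $N(v)$ contains no $K_r$, we have $x_1\cdots x_r=o(1)$. Consider any limit point of $x$ as $n\to\infty$. One of its coordinates vanishes, say the first. The polynomial $R(0,x_2,\ldots,x_r)$ has nonnegative coefficients and involves each of $x_2,\ldots,x_r$, and $R(0,1,\ldots,1)=hp_r(H)$. By \eqref{eq:clone}, the other coordinates of the limit point equal $1$. Thus $\delta(G)\ge(1-1/r-o(1))n$. By the Andr\'asfai--Erd\H os--S\'os theorem $G$ is $r$-partite, and the first assertion gives $G\cong T_r(n)$.
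\end{proof}

In most cases we obtain all three properties from a single inequality.

\begin{lemma}
\label{lem:criterion}
Let $0<\nu\le1$ and $1/2<\theta\le1$, and put $y(x):=\theta a(x)+(1-\theta)b(x)$. Suppose that
\begin{equation}
\label{eq:criterion}
t(H,G)\le p_r(H)\Bigl(1-\nu+\nu\sum_xw(x)\exp(1-ry(x))\Bigr)
\end{equation}
for every $K_{r+1}$-free weighted graph $G$. Then \textup{(A)}, \textup{(B)} and \textup{(C)} hold. For \textup{(C)}, it suffices to have \eqref{eq:criterion} for all weightings of $K_r$.
\end{lemma}

\begin{proof}
Choose $x$ according to $w$, and put $z:=r(a+b)/2$, so that $0<z\le ry\le r$. Lemma \ref{lem:local} gives $\E(1/z)\le1$. Hence
\[
1-\frac{t(H,G)}{p_r(H)}
\ge\nu\,\E\Bigl[\frac1z-\exp(1-z)\Bigr]+\nu\,\E\bigl[\exp(1-z)-\exp(1-ry)\bigr].
\]
Both expressions in brackets are nonnegative, which proves (A). Suppose that the left side tends to $0$. Then $z\to1$ and $ry-z=r(\theta-1/2)(a-b)\to0$ in probability. So $t(K_2,G)=1-\E a\to1-1/r$, which proves (B).

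If $G=K_r$ has weights $x_1,\ldots,x_r$, then the sum in \eqref{eq:criterion} is $\sum_ix_i\exp(1-rx_i)$. On $[0,1]$, the function $x\exp(1-rx)$ attains its maximum $1/r$ only at $x=1/r$, where its second derivative is negative. So it is at most $1/r-\varepsilon'(x-1/r)^2$ for some $\varepsilon'>0$. This gives (C) for positive vectors, and then for all probability vectors by continuity.
\end{proof}

\subsection{The density inequality for chordal graphs}

Let $H$ be chordal with at least one edge, and let $r\ge\Delta(H)+1$. By a theorem of Dirac \cite{Dirac}, every chordal graph has a vertex whose neighborhood is a clique. We can therefore label the vertices of $H$ by $1,\ldots,h$ so that
\[
P_j:=\{i<j:ij\in E(H)\}
\]
is a clique for every $j$. By listing a nontrivial component first, we may assume that vertex $1$ is not isolated. Put $k_j:=|P_j|$ and $Z_i:=\{j>i:ij\in E(H)\}$. Then $p_r(H)=\prod_j(1-k_j/r)$. For $i=h,h-1,\ldots,1$, define
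\[
\nu_i:=\sum_{j\in Z_i}\beta_j,
\qquad
\beta_i:=\frac{1-\nu_i}{r-k_i}.
\]

\begin{lemma}
\label{lem:nu}
We have $0\le\nu_i\le1$ for all $i$, and $\nu_1>0$.
\end{lemma}

\begin{proof}
We use downward induction, so assume that $\beta_j\ge0$ for all $j>i$. We may also assume that $Z_i\ne\varnothing$. For $j\in Z_i$, the definitions give
\[
(r-k_j)\beta_j+\sum_{l\in Z_i\cap Z_j}\beta_l\le1.
\]
When we sum over $j\in Z_i$, the term $\beta_l$ occurs $|P_l\cap Z_i|$ times in the inner sums. Hence
\begin{equation}
\label{eq:nu}
\sum_{j\in Z_i}\bigl(r-|P_j\setminus Z_i|\bigr)\beta_j\le|Z_i|\le r-k_i-1.
\end{equation}
For $j\in Z_i$, the set $P_j$ is a clique containing $i$, so $P_j\setminus Z_i\subseteq P_i\cup\{i\}$. Every coefficient in \eqref{eq:nu} is thus at least $r-k_i-1$, which is positive. This gives $\nu_i\le1$.

Now take $i=\max Z_1$. Then $1\in P_i$, but $1\notin P_j$ for $j\in Z_i$. So every coefficient in \eqref{eq:nu} is at least $r-k_i$. Hence $\nu_i<1$ and $\nu_1\ge\beta_i>0$.
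\end{proof}

Let $G$ be a $K_{r+1}$-free weighted graph, and let $\varphi$ be a homomorphism from $H[\{1,\ldots,i\}]$ to $G$. Let $T(\varphi)$ be the probability that independent random images of $i+1,\ldots,h$ extend $\varphi$ to a homomorphism of $H$. For $j>i$, let $L_j(\varphi)$ be the common neighborhood of the images of $P_j\cap\{1,\ldots,i\}$, and put
\[
\xi_j(\varphi):=r\,w(L_j(\varphi))-r+|P_j\cap\{1,\ldots,i\}|.
\]
These quantities vanish when $G$ is $K_r$ with uniform weights.

\begin{lemma}
\label{lem:extension}
For $0\le i\le h$ and every such $\varphi$,
\[
T(\varphi)\le\prod_{j>i}\Bigl(1-\frac{k_j}r\Bigr)\exp\bigl(\beta_j\xi_j(\varphi)\bigr).
\]
\end{lemma}

\begin{proof}
The case $i=h$ is trivial. Assume the bound for $i$, and let $\varphi$ be defined on $\{1,\ldots,i-1\}$. The possible images of $i$ form the set $L:=L_i(\varphi)$. Since $\varphi(P_i)$ is a clique of size $k_i$, we have $\omega(G[L])\le r-k_i$. For $x\in L$, let $\varphi_x$ extend $\varphi$ by $i\mapsto x$, and put $z_x:=r\,w(L\setminus N(x))$.

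Let $j>i$. If $j\notin Z_i$, then $\xi_j(\varphi_x)=\xi_j(\varphi)$. If $j\in Z_i$, then $P_j\cap\{1,\ldots,i-1\}\subseteq P_i$, and so $L\subseteq L_j(\varphi)$. Since $L_j(\varphi_x)=L_j(\varphi)\cap N(x)$, it follows that $\xi_j(\varphi_x)\le\xi_j(\varphi)+1-z_x$. As all $\beta_j$ are nonnegative,
\begin{equation}
\label{eq:step}
T(\varphi)\le\Bigl(\sum_{x\in L}w(x)\exp(\nu_i(1-z_x))\Bigr)
\prod_{j>i}\Bigl(1-\frac{k_j}r\Bigr)\exp\bigl(\beta_j\xi_j(\varphi)\bigr).
\end{equation}
By \eqref{eq:elementary} and \eqref{eq:CW}, the first factor is at most
\[
(1-\nu_i)w(L)+\nu_i\frac{r-k_i}r
=\Bigl(1-\frac{k_i}r\Bigr)\bigl(1+\beta_i\xi_i(\varphi)\bigr)
\le\Bigl(1-\frac{k_i}r\Bigr)\exp\bigl(\beta_i\xi_i(\varphi)\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chordal}]
Apply \eqref{eq:step} with $i=1$ and $\varphi$ the empty map. All $\xi_j(\varphi)$ vanish and $k_1=0$, so
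\[
t(H,G)\le p_r(H)\sum_xw(x)\exp\bigl(\nu_1(1-ra(x))\bigr).
\]
By \eqref{eq:elementary} and Lemma \ref{lem:nu}, this yields \eqref{eq:criterion} with $\nu=\nu_1$ and $\theta=1$. Lemmas \ref{lem:criterion} and \ref{lem:transfer} complete the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:fractional}}
\label{sec:fractional}

The following setting is used again in the next two sections. Let $r\ge h$. Let $u$ be a vertex of $H$ of degree $d\ge1$, and let $W$ be the set of the other vertices not adjacent to $u$. We assume that
\begin{equation}
\label{eq:degree}
d_H(v)\le d\qquad\text{for every }v\in W.
\end{equation}
Put
\[
k:=|W|,\qquad m:=h-1=d+k,\qquad s:=r-h.
\]
For $J\subseteq W$, let $\tau(J):=p_{r-1}(H-u-J)$, which is positive because $r-1\ge m$. Define
\[
\Gamma(b,c):=\sum_{\substack{J\subseteq W\\J\text{ independent}}}\tau(J)\,b^{|J|}c^{m-|J|},
\qquad
g(b):=\Gamma(b,1-b).
\]
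Classifying the proper $r$-colorings of $H$ by the color class of $u$ shows that $g(1/r)=p_r(H)$. We write $\Gamma_b$ and $\Gamma_c$ for the partial derivatives of $\Gamma$.

Put $\kappa:=(r-1)/(k+s)$ if $k\ge1$, and $\kappa:=0$ if $k=0$. Let $\rho:=\kappa k/m$. Since $r-1=m+s$,
\begin{equation}
\label{eq:rho}
1-\rho=\frac{sd}{m(k+s)}\qquad\text{whenever }k+s>0.
\end{equation}
Thus $0\le\rho\le1$ in all cases. Let $J\subseteq W$ and $v\in W\setminus J$. By \eqref{eq:degree}, a proper $(r-1)$-coloring of $H-u-J-v$ extends to $v$ in at least $r-1-d=k+s$ ways. Hence $\tau(J)\le\tau(J\cup\{v\})\le\kappa\tau(J)$, and so
\begin{equation}
\label{eq:room}
\sum_{v\in W\setminus J}\tau(J\cup\{v\})\le\kappa(k-|J|)\tau(J)\le\rho(m-|J|)\tau(J).
\end{equation}
Finally, define
\[
\nu:=-\frac{g'(1/r)}{r\,g(1/r)},
\qquad
f(y):=p_r(H)\bigl(1-\nu+\nu\exp(1-ry)\bigr).
\]

\begin{lemma}
\label{lem:tangent}
We have $0<\nu\le1$, and $g(b)\le f(b)$ for $0\le b\le1$.
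\end{lemma}

\begin{proof}
Write $g(b)=\sum_{j=0}^mc_j\binom mjb^j(1-b)^{m-j}$. Summing \eqref{eq:room} over the independent $j$-sets gives $(j+1)\binom m{j+1}c_{j+1}\le(m-j)\binom mjc_j$, that is, $c_{j+1}\le c_j$. Moreover $c_0>0$, and $c_m=0$ because $k<m$. Therefore
\[
g(b)=\sum_{l=0}^{m-1}(c_l-c_{l+1})B_l(b),
\qquad
B_l(b):=\Prb(X\le l),
\]
where $X$ is binomial with parameters $m$ and $b$. For $0<b<1$, differentiation gives
\[
-\frac{B_l'(b)}{B_l(b)}=\frac{m-l}{1-b}\,\Prb(X=l\mid X\le l).
\]
Both factors on the right are nondecreasing in $b$, so $\log B_l$ is concave. The number $\nu_l:=-B_l'(1/r)/(rB_l(1/r))$ satisfies $0<\nu_l\le m/(r-1)\le1$. By concavity and \eqref{eq:elementary},
\[
B_l(b)\le B_l(1/r)\exp(\nu_l(1-rb))\le B_l(1/r)\bigl(1-\nu_l+\nu_l\exp(1-rb)\bigr).
\]
Multiply by $c_l-c_{l+1}$ and sum. The lemma follows, since $\nu$ is the average of the $\nu_l$ with weights $(c_l-c_{l+1})B_l(1/r)$.
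\end{proof}

For a vertex $x$ of a weighted graph $G$, let $t_x$ be the probability that the random map is a homomorphism, given that it sends $u$ to $x$. Thus $t(H,G)=\sum_xw(x)t_x$.

\begin{lemma}
\label{lem:rooted}
Suppose that $N(x)$ is empty, or that $t(H',G[N(x)])\le p_{r-1}(H')$ for every induced subgraph $H'$ of $H-u$. Then, with $a=a(x)$ and $b=b(x)$,
\[
t_x\le\Gamma\bigl(b,\,1-b-(1-\rho)(a-b)\bigr)\le g(b).
\]
If $W$ is independent, then also $t_x\le g(a)$.
\end{lemma}

\begin{proof}
If $N(x)$ is empty, then $t_x=0$. Otherwise, split $V(G)\setminus N(x)$ into an independent set $I$ of weight $b$ and a set $D$ of weight $a-b$. In a homomorphism sending $u$ to $x$, the other vertices sent to $I$ form an independent set $J\subseteq W$. Those sent to $D$ form a set $S\subseteq W\setminus J$, and $H-u-J-S$ is mapped homomorphically into $N(x)$. Hence $t_x\le\Theta(a-b,1-a)$, where
\[
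\Theta(z,c):=\sum_{J,S}\tau(J\cup S)\,b^{|J|}z^{|S|}c^{m-|J|-|S|}.
\]
By \eqref{eq:room}, applied to $J\cup S$, we have $\partial\Theta/\partial z\le\rho\,\partial\Theta/\partial c$ for $z,c\ge0$. So $\Theta(z,c)\le\Theta(0,c+\rho z)=\Gamma(b,c+\rho z)$, which gives the first inequality. The second holds because $\rho\le1$. If $W$ is independent, then $\Theta(z,c)=\Gamma(b+z,c)$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fractional}]
We show by induction on $h$ that $t(H,G)\le p_r(H)$ for all $r\ge h$ and all weighted graphs $G$ with $\chi_f(G)\le r$. This is trivial if $H$ is edgeless. Otherwise let $u$ have maximum degree, so that \eqref{eq:degree} holds.

In a fractional coloring of $G$, the independent sets containing $x$ have total weight at least $1$ and avoid $N(x)$. So $\chi_f(G[N(x)])\le r-1$, and by induction Lemma \ref{lem:rooted} applies at every $x$. Together with Lemma \ref{lem:tangent}, it gives
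\begin{equation}
\label{eq:fractional}
t(H,G)\le p_r(H)\Bigl(1-\nu+\nu\sum_xw(x)\exp(1-rb(x))\Bigr).
\end{equation}
By \eqref{eq:elementary} and Lemma \ref{lem:local}, the sum is at most $\chi_f(G)/r\le1$. This completes the induction.

When $G=K_r$ we have $a=b$, so \eqref{eq:fractional} coincides with \eqref{eq:criterion}. By Lemma \ref{lem:criterion}, property (C) holds for every $H$ with an edge and every $r\ge h$. The assertion on $r$-partite graphs now follows from Lemma \ref{lem:transfer}.
\end{proof}

\section{Proof of Theorem \ref{thm:dense}}
\label{sec:dense}

We keep the notation of Section \ref{sec:fractional} and put $\sigma:=1-\rho$. There we discarded the saving $\sigma(a-b)$ in Lemma \ref{lem:rooted}. The next lemma converts it into an increase of $b$.

\begin{lemma}
\label{lem:convert}
Suppose that $s\ge2k+2$, and put $\theta:=s/(s+2k+1)>1/2$. If $b,z\ge0$ and $b+z\le1$, then
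\[
\Gamma(b,1-b-\sigma z)\le f(b+\theta z).
\]
\end{lemma}

\begin{proof}
First consider a point $(b,c)$ with $c>0$ and $0\le b\le c/(r-1)$. Choose $J$ with probability proportional to its term in $\Gamma(b,c)$, and put $\mu:=\E|J|$. Then $b\Gamma_b=\mu\Gamma$ and $c\Gamma_c=(m-\mu)\Gamma$. Also
\[
\frac{c\,\Gamma_b}{\Gamma}=\E\sum_v\frac{\tau(J\cup\{v\})}{\tau(J)},
\]
where the sum runs over those $v\in W\setminus J$ that have no neighbor in $J$. By \eqref{eq:degree} there are at least $k-(d+1)|J|$ such vertices, and each term is at least $1$. With \eqref{eq:room}, this gives
\[
k-(d+1)\mu\le\frac{c\,\Gamma_b}{\Gamma}\le\kappa(k-\mu).
\]
Multiplying the upper bound by $b/c$ yields $\mu\le(k-\mu)/(k+s)$, so $\mu\le k/(k+s+1)$. Put $\eta:=(k+s)/(k+s+1)$. The lower bound and \eqref{eq:rho} yield
\begin{equation}
\label{eq:gap}
\frac{c(\Gamma_c-\Gamma_b)}{\Gamma}\le d(1+\mu)\le\frac{d(s+2k+1)}{k+s+1}=\frac{\eta\sigma m}{\theta}.
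\end{equation}
Since $m-\mu\ge\eta m$, we conclude that
\begin{equation}
\label{eq:direction}
\theta(\Gamma_c-\Gamma_b)\le\sigma\Gamma_c
\qquad\text{whenever }0\le b\le\frac c{r-1}.
\end{equation}
At the point $(1/r,1-1/r)$ we have $c\ge\eta$ and $(\Gamma_c-\Gamma_b)/\Gamma=r\nu$. So \eqref{eq:gap} also gives
\begin{equation}
\label{eq:slope}
\theta r\nu\le\sigma m.
\end{equation}

Now let $b,z$ be as in the statement, and put $y:=b+\theta z$ and $c:=1-b-\sigma z$. We may assume $c>0$, since $\Gamma(b,0)=0$.

Suppose that $y\le1/r$. Decrease $z$ to $0$ at unit speed, and increase $b$ so that $y$ stays fixed. Since $\sigma\le1\le r\theta$, we have $rb+\sigma z\le1$ throughout, which says that $b\le c/(r-1)$. The value of $\Gamma(b,c)$ changes at rate $\theta\Gamma_b+(\sigma-\theta)\Gamma_c$, which is nonnegative by \eqref{eq:direction}. Hence $\Gamma(b,c)\le g(y)\le f(y)$.

Suppose next that $y>1/r$. Choose $z_0\in[0,z]$ with $b+\theta z_0=\max\{b,1/r\}$. The claimed inequality holds at $(b,z_0)$, by the previous case or by Lemma \ref{lem:tangent}. By \eqref{eq:room} we have $\Gamma_b\le\Gamma_c$, so $m\Gamma=b\Gamma_b+c\Gamma_c\le\Gamma_c$ whenever $b+c\le1$. Consequently, on $[z_0,z]$,
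\[
\frac{\partial}{\partial z}\log\Gamma(b,1-b-\sigma z)\le-\sigma m\le-\theta r\nu\le\frac{\partial}{\partial z}\log f(b+\theta z).
\]
Here the middle step is \eqref{eq:slope}, and the last uses $f'(y)/f(y)\ge-r\nu$ for $y\ge1/r$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
We prove (A) by induction on $h$, for all $H$ and $r$ satisfying $r\ge h+2\dgn(\overline H)+2$. It is trivial for edgeless graphs. Otherwise let $u$ have maximum degree. Then $k=\delta(\overline H)\le\dgn(\overline H)$, so $s\ge2k+2$.

Let $G$ be a $K_{r+1}$-free weighted graph. Each $G[N(x)]$ is $K_r$-free, and each induced subgraph of $H-u$ satisfies the hypothesis with $r-1$ in place of $r$. So Lemma \ref{lem:rooted} applies at every $x$. Lemma \ref{lem:convert}, with $z=a(x)-b(x)$, gives
\[
t_x\le f\bigl(\theta a(x)+(1-\theta)b(x)\bigr).
\]
Averaging over $x$ yields \eqref{eq:criterion}. By Lemma \ref{lem:criterion}, properties (A), (B) and (C) hold. This closes the induction, and Lemma \ref{lem:transfer} proves the theorem.
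\end{proof}

\section{Proof of Theorem \ref{thm:cograph}}
\label{sec:cograph}

\subsection{Complements of chordal graphs}

This class is closed under taking induced subgraphs, and we again prove (A) by induction on $h$. Let $H$ have an edge. By Dirac's theorem applied to $\overline H$, there is a vertex $u$ whose set $W$ of nonneighbors is independent in $H$. Every neighbor of a vertex of $W$ lies in $N_H(u)$. Hence \eqref{eq:degree} holds, and $d\ge1$ because $H$ has an edge. By induction, Lemma \ref{lem:rooted} applies at every vertex $x$ of a $K_{r+1}$-free weighted graph, and it gives $t_x\le g(a(x))\le f(a(x))$. Averaging yields \eqref{eq:criterion} with $\theta=1$. Lemmas \ref{lem:criterion} and \ref{lem:transfer} finish this case.

\subsection{Cographs}

Let $H$ be a cograph and let $r\ge h$. Property (C) was proved in Section \ref{sec:fractional}, so it remains to prove (A) and (B). Both $t(H,G)$ and $p_r(H)$ are multiplicative over components, so we may assume that $H$ is connected and $h\ge2$.

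We shall interpolate between $t(H,G)$ and $p_r(H)$ by mapping only some vertices of $H$ into $G$ and coloring the others at random. As in \cite{MS}, optimality of the weights allows one random vertex of $G$ to be replaced by a vertex of a maximum clique. The first three lemmas analyze this replacement.

A connected cograph with at least two vertices has a disconnected complement \cite{Seinsche}. We use this to define \emph{cells} and \emph{groups} recursively. The set $V(H)$ is a cell. If $C$ is a cell with $|C|\ge2$, the vertex sets of the components of $\overline H[C]$ are the groups of $C$. If $M$ is a group, the vertex sets of the components of $H[M]$ are the cells of $M$. Cells and groups are both called \emph{nodes}.

Distinct groups of a cell are completely joined, and distinct cells of a group have no edges between them. Hence a vertex outside a node $X$ is adjacent to all of $X$ or to none of $X$. In the first case we call it an \emph{outer neighbor} of $X$. A group and its cells have the same outer neighbors.

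Fix $U\subseteq V(H)$ and a proper $r$-coloring $c$ of $H[U]$, and write $c(X):=c(X\cap U)$. Let $\pi(c)$ be the probability that coloring $V(H)\setminus U$ uniformly at random extends $c$ to a proper coloring. This is positive because $r\ge h$. Let $\hat c$ be a uniformly random proper extension of $c$.

For a cell $C$, condition on the values of $\hat c$ outside $C$. Call a color \emph{free for $C$} if it is not in $c(C)$ and appears on no outer neighbor of $C$. There are at least $|C\setminus U|$ free colors. By symmetry, they all have the same conditional expected number of occurrences in $C$. Denote this number by $\ell(C)$, with $\ell(C):=0$ if $C\subseteq U$, and put $A(C):=\E\,\ell(C)$.

\begin{lemma}
\label{lem:usage}
If $M$ is a group of the cell $C$, then $\sum_{C'}A(C')\le A(C)$, where $C'$ runs over the cells of $M$.
\end{lemma}

\begin{proof}
We may assume that $M\not\subseteq U$. Each $\ell(C')$ is determined by the colors outside $M$. At least $r-(h-|M|)-|C'\cap U|\ge|M\setminus U|$ colors are free for $C'$, so $\ell(C')\le|C'\setminus U|/|M\setminus U|$. Hence $\Lambda:=\sum_{C'}\ell(C')\le1$.

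Condition on the colors outside $C$, and fix a color $i$ that is free for $C$. Now reveal the colors on $C\setminus M$. If $i$ appears there, then it occurs at least $1\ge\Lambda$ times in $C$. Otherwise $i$ is free for every $C'$, and its expected number of occurrences in $C$ is $\Lambda$. Taking expectations gives $A(C)\ge\E\Lambda$.
\end{proof}

For $S\subseteq U$ and a cell $C$, define recursively
\[
F_C(S):=
\begin{cases}
A(C),&\text{if }S\cap C=\varnothing,\\[2pt]
\sum_{C'\text{ cell of }M}F_{C'}(S),&\text{if }\varnothing\ne S\cap C\subseteq M\text{ for a group $M$ of $C$},\\[2pt]
0,&\text{otherwise}.
\end{cases}
\]
Put $F:=F_{V(H)}$. Unfolding the recursion gives $F(S)=\sum_{C\in\cB(S)}A(C)$ for a family $\cB(S)$ of disjoint cells that avoid $S$. This family has two further properties.
\begin{enumerate}
\item[(i)] Each member of $\cB(S)$ is either $V(H)$ or a cell of a group that meets $S$.
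\item[(ii)] Each vertex $u\notin S$ with no neighbor in $S$ lies in a member of $\cB(S)$.
\end{enumerate}
For (ii), note that if a cell $C$ contains $u$ and meets $S$, then $S\cap C$ lies in the group of $C$ that contains $u$.

Take $S=c^{-1}(i)$. By (i), the color $i$ is always free for every $C\in\cB(S)$. By (ii), these cells contain all vertices outside $U$ that can receive color $i$. So $F(S)=\E|\hat c^{-1}(i)\setminus U|$, and
\begin{equation}
\label{eq:total}
\sum_{i=1}^rF(c^{-1}(i))=h-|U|.
\end{equation}

\begin{lemma}
\label{lem:coverage}
For every cell $C$ there is a random set $T_C\subseteq C$, which is always a union of disjoint, pairwise completely joined nodes, such that
\[
F_C(S)\le A(C)\,\Prb(S\cap T_C=\varnothing)
\]
for every $S\subseteq U$, with equality when $S$ is independent.
\end{lemma}

\begin{proof}
We use induction on $|C|$. If $|C|=1$ or $A(C)=0$, take $T_C=C$; in the latter case $F_C=0$ by Lemma \ref{lem:usage}. Otherwise choose a set $T^M$ independently for each group $M$ of $C$, as follows. For each cell $C'$ of $M$, let $T^M=T_{C'}$ with probability $A(C')/A(C)$. With the remaining probability let $T^M=M$. Lemma \ref{lem:usage} shows that this is possible. Put $T_C:=\bigcup_MT^M$.

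If $S$ avoids $M$, then it avoids $T^M$. If $S$ meets $M$, then by induction
\[
A(C)\,\Prb(S\cap T^M=\varnothing)=\sum_{C'}A(C')\,\Prb(S\cap T_{C'}=\varnothing)\ge\sum_{C'}F_{C'}(S),
\]
with equality for independent $S$. This proves the lemma when $S$ meets at most one group of $C$. If $S$ meets two groups, then $S$ is not independent and $F_C(S)=0$.
\end{proof}

Let $G$ be a $K_{r+1}$-free graph and let $\varphi:U\to V(G)$. Put $\omega_\varphi(X):=\omega(G[\varphi(X\cap U)])$. If $\varphi$ is a homomorphism of $H[U]$, call a proper $r$-coloring $c$ of $H[U]$ \emph{admissible for $\varphi$} if
\begin{equation}
\label{eq:admissible}
|c(X)|\le\omega_\varphi(X)\qquad\text{for every node }X.
\end{equation}
If this inequality holds for some disjoint, pairwise completely joined sets, then it holds for their union, since the corresponding cliques of $G$ combine into one. Admissible colorings exist: by using disjoint palettes on the groups of each cell and nested palettes on the cells of each group, we can color every node $X$ with $\omega(H[X\cap U])$ colors. Define
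\[
\psi(\varphi):=\min\{\pi(c):c\text{ is admissible for }\varphi\},
\]
and put $\psi(\varphi):=0$ if $\varphi$ is not a homomorphism. Write $\varphi_{u,q}$ for the extension of $\varphi$ by $u\mapsto q$.

\begin{lemma}
\label{lem:clique}
If $U\ne V(H)$ and $Q$ is a maximum clique of $G$, then
\[
\frac1{|Q|(h-|U|)}\sum_{q\in Q}\ \sum_{u\notin U}\psi(\varphi_{u,q})\le\psi(\varphi).
\]
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is a homomorphism. Let $c$ attain $\psi(\varphi)$. We assign a color $i(C)$ to each cell, starting from the top. Let $i(V(H))$ be a color not used by $c$. Suppose that $C'$ is a cell of a group $M$ of $C$. Choose $i(C')\in c(M)\setminus c(C')$ if this set is nonempty, and put $i(C'):=i(C)$ otherwise. By induction, $c$ uses $i(C)$ neither on $C$ nor on an outer neighbor of $C$.

Fix $q\in Q$, and put $S_q:=\{v\in U:\varphi(v)\notin N(q)\}$. Let $u\notin U$ be such that $\varphi':=\varphi_{u,q}$ is a homomorphism. By (ii), $u$ lies in some $C\in\cB(S_q)$. Let $c'$ be the proper coloring that extends $c$ by $u\mapsto i(C)$. We claim that $c'$ is admissible for $\varphi'$.

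Only nodes containing $u$ need to be checked. If $u\in X\subseteq C$, then $q$ is adjacent to all of $\varphi(X\cap U)$, so $\omega_{\varphi'}(X)=\omega_\varphi(X)+1$ and \eqref{eq:admissible} persists. For the larger nodes we move upwards. Suppose that \eqref{eq:admissible} has been checked for a cell $C'\supseteq C$ with $i(C')=i(C)$, and that $C'$ is a cell of the group $M$ of the cell $C''$. If $i(C')\in c(M)$, then no node containing $M$ gains a color, and we are done. Otherwise $c(M)=c(C')$ and $i(C'')=i(C)$. In this case
\[
|c'(M)|=|c'(C')|\le\omega_{\varphi'}(C')\le\omega_{\varphi'}(M).
\]
So \eqref{eq:admissible} holds for all groups of $C''$, and hence for $C''$. We continue with $C''$, and the claim follows.

Consequently $\psi(\varphi_{u,q})\le\pi(c')=r\,\pi(c)\,\Prb(\hat c(u)=i(C))$. Given the colors outside $C$, the color $i(C)$ is either free for $C$ or absent from $C$. So its expected number of occurrences in $C$ is at most $A(C)$. Summing over $u$, we obtain
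\begin{equation}
\label{eq:oneq}
\sum_{u\notin U}\psi(\varphi_{u,q})\le r\,\pi(c)\,F(S_q).
\end{equation}

Let $T:=T_{V(H)}$ and $A:=A(V(H))$. By admissibility, $\varphi(T\cap U)$ contains a clique of size $|c(T)|$. Every $q\in Q$ with $S_q\cap T=\varnothing$ is adjacent to this whole clique. Since $Q$ is a maximum clique, there are at most $|Q|-|c(T)|$ such vertices $q$. Using Lemma \ref{lem:coverage} twice, together with $|Q|\le r$ and \eqref{eq:total}, we get
\[
\frac1{|Q|}\sum_{q\in Q}F(S_q)
\le A\,\E\Bigl[1-\frac{|c(T)|}{r}\Bigr]
=\frac1r\sum_{i=1}^rF(c^{-1}(i))
=\frac{h-|U|}r.
\]
With \eqref{eq:oneq}, this proves the lemma.
\end{proof}

For $0\le j\le h$, let $\Psi_j(x_1,\ldots,x_j)$ be the average of $\psi(u_1\mapsto x_1,\ldots,u_j\mapsto x_j)$ over all sequences of distinct vertices $u_1,\ldots,u_j$ of $H$. This is a symmetric function with values in $[0,1]$, and it depends only on the adjacencies among its arguments. For a weighted graph $G$, let $\Psi_j(G)$ be its expectation at independent random vertices $X_1,\ldots,X_j$. Then
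\[
\Psi_0(G)=p_r(H),\qquad\Psi_h(G)=t(H,G).
\]
Let $\Psi_j^*$ be the supremum of $\Psi_j(G)$ over all $K_{r+1}$-free weighted graphs.

\begin{lemma}
\label{lem:descent}
Let $0\le j<h$. If $G_n$ are $K_{r+1}$-free weighted graphs with $\Psi_{j+1}(G_n)\to\Psi_{j+1}^*$, then $\liminf\Psi_j(G_n)\ge\Psi_{j+1}^*$.
\end{lemma}

\begin{proof}
Suppose that $\Psi_{j+1}(G)\ge\Psi_{j+1}^*-\varepsilon^2$, where $0<\varepsilon<1$. Put
\[
\zeta(x):=\E\,\Psi_{j+1}(X_1,\ldots,X_j,x)-\Psi_{j+1}(G).
\]
Then $|\zeta|\le1$ and $\zeta$ has mean zero, so $w(x)(1+\varepsilon\zeta(x))$ is another weighting of $G$. Expanding in $\varepsilon$ shows that passing to this weighting increases $\Psi_{j+1}$ by at least $\varepsilon(j+1)\Var\zeta-2^h\varepsilon^2$. The increase is at most $\varepsilon^2$, so $\Var\zeta\le(2^h+1)\varepsilon$.

By Chebyshev's inequality, $Y:=\{x:\zeta(x)\ge-\varepsilon^{1/3}\}$ has weight $1-O(\varepsilon^{1/3})$. Let $Q$ be a maximum clique of $G[Y]$. Lemma \ref{lem:clique}, applied to $G[Y]$, gives
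\[
\frac1{|Q|}\sum_{q\in Q}\Psi_{j+1}(x_1,\ldots,x_j,q)\le\Psi_j(x_1,\ldots,x_j)
\qquad(x_1,\ldots,x_j\in Y).
\]
Taking expectations, we find that $\Psi_{j+1}(G)-\varepsilon^{1/3}\le\Psi_j(G)+h(1-w(Y))$. Letting $\varepsilon\to0$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cograph} for cographs]
Lemma \ref{lem:descent} gives $\Psi_h^*\le\cdots\le\Psi_0^*=p_r(H)$, which is (A). The uniformly weighted $K_r$ shows that $\Psi_h^*\ge p_r(H)$, so all the $\Psi_j^*$ equal $p_r(H)$.

To prove (B), suppose that $t(H,G_n)\to p_r(H)$. Repeated use of Lemma \ref{lem:descent} gives $\Psi_2(G_n)\to p_r(H)$. Choose two distinct vertices of $H$ at random, and color $H$ uniformly at random. Let $\alpha$ and $\beta$ be the probabilities that the coloring is proper, given that the two vertices receive equal and different colors, respectively. Then
\[
p_r(H)=\alpha+(\beta-\alpha)(1-1/r).
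\]
Different colors are admissible for two vertices with adjacent images, and equal colors are admissible for any two nonadjacent vertices of $H$. Hence
\[
\Psi_2(G_n)\le\alpha+(\beta-\alpha)\,t(K_2,G_n).
\]
So (B) follows once we show that $\beta>\alpha$, or equivalently that $\alpha<p_r(H)$.

In a uniformly random proper coloring, condition on the colors of all vertices except $u$. At least $r-d(u)$ colors are available for $u$, and only the $h-1-d(u)$ nonneighbors of $u$ can carry them. So the expected number of other vertices with the color of $u$ is at most
\[
\frac{h-1-d(u)}{r-d(u)}<\frac{h-1}r,
\]
where we used $d(u)\ge1$ and $r\ge h$. Thus a random pair of vertices is monochromatic with probability less than $1/r$. This probability equals $\alpha/(rp_r(H))$, so $\alpha<p_r(H)$. Lemma \ref{lem:transfer} now completes the proof.
\end{proof}

\section{Concluding remarks}
\label{sec:remarks}

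For $h\ge5$, let $H$ be the join of $K_{h-5}$ and $C_5$. Then $\omega(H)=h-3$ and $\chi(H)=h-2$. For $r=h-3$, blow-ups of $H$ are $K_{r+1}$-free, while $T_r(n)$ has no copy of $H$. So the bound in Conjecture \ref{conj:LM} cannot be lowered below $v(H)-2$. For this graph Theorem \ref{thm:dense} applies as soon as $r\ge h+6$.

We have not proved Conjecture \ref{conj:LM}, or answered Problem \ref{prob:lambda}, for arbitrary graphs. By Theorem \ref{thm:fractional}, the conjecture is now equivalent to the statement that every $H$ is weakly $K_{r+1}$-Tur\'an-good for $r\ge v(H)+1$. Moreover, a weighted graph with $t(H,G)>p_r(H)$ in this range must have $\chi_f(G)>r$. The loss in Theorem \ref{thm:dense} arises in Lemma \ref{lem:rooted}, where we ignore the edges at vertices mapped into $D$. The argument for cographs has no such loss, but we know no substitute for Lemma \ref{lem:coverage} when $H$ has an induced path on four vertices.

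Chordal graphs, their complements and cographs are all perfect, which suggests a next case.

\begin{problem}
Does Conjecture \ref{conj:LM} hold for every perfect graph $H$?
\end{problem}

Theorem \ref{thm:chordal} also raises the possibility that the number of vertices is not the relevant parameter.

\begin{problem}
Is every graph $H$ $K_{r+1}$-Tur\'an-good for all $r\ge\Delta(H)+1$?
\end{problem}

\end{document}
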